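\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\mathrm{loc}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Leighton--Wintner Problem for Systems]{The Leighton--Wintner Problem for\\ Matrix Sturm--Liouville Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 34C10; Secondary: 34B24, 34A30.}
\keywords{Matrix oscillation theory, Leighton--Wintner criterion, Hinton--Lewis problem, Riccati equations, Riesz means.}

\begin{abstract}
Let $P>0$ and $Q$ be self-adjoint $m\times m$ matrix functions on a half-line, and suppose that the $j$th largest eigenvalue of $\int_0^tQ$ tends to infinity. For all $j$ and $m$ we find the exact condition on the first and $j$th eigenvalues of $P$ under which this forces $(Py')'+Qy=0$ to be oscillatory. For $j\geq2$ the condition involves an exponential weight and depends on $m-j$. We also show that the literal matrix version of the Leighton--Wintner theorem fails, even if all eigenvalues of $\int_0^tP^{-1}$ and $\int_0^tQ$ tend to infinity.

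In addition, we extend the averaged criteria of Wintner and Hartman to each eigenvalue of the Riesz means of $Q$, of any order and with no hypothesis on the trace of $Q$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We begin with two classical tests for the oscillation of
\begin{equation}\label{1.1}
(P(t)y'(t))'+Q(t)y(t)=0,\quad t\geq0,
\end{equation}
with scalar coefficients, then review what is known for matrix coefficients, and finally state our results. In both settings \eqref{1.1} is called \emph{oscillatory} if, for every $a\geq0$, some nontrivial solution vanishes at two distinct points of $[a,\infty)$. We write
\begin{equation}\label{1.2}
M(t)=\int_0^tQ(u)\,du,\qquad M_\alpha(T)=\int_0^T(1-t/T)^\alpha Q(t)\,dt,\quad\alpha\geq0.
\end{equation}
Thus $M_0=M$, and $M_1(T)=T^{-1}\int_0^TM(t)\,dt$.

The first test is due to Leighton \cite{Le50} and Wintner \cite{Wi49}.

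\begin{theorem}\label{t1.1}
Let $P>0$ and $Q$ be scalar. If $\int_0^\infty P^{-1}dt=\infty$ and $M(t)\to\infty$, then \eqref{1.1} is oscillatory.
\end{theorem}

The second is due to Wintner \cite{Wi49} and Hartman \cite{Ha52}.

\begin{theorem}\label{t1.2}
Let $P=1$ and let $Q$ be scalar. Then \eqref{1.1} is oscillatory if $M_1(T)\to\infty$, or if $-\infty<\liminf M_1(T)<\limsup M_1(T)$.
\end{theorem}

Now let $P>0$ and $Q$ be self-adjoint $m\times m$ matrices, and denote by $\lambda_1(H)\geq\dots\geq\lambda_m(H)$ the eigenvalues of a self-adjoint matrix $H$. Theorem \ref{t1.1} can be applied to the scalar coefficients $g(P)$, $g(Q)$ for a fixed positive linear functional $g$, and this gives oscillation of the system; see \cite{EL80}, \cite{EP77}. Conditions on eigenvalues are harder to use, since eigenvectors move. Hinton and Lewis \cite{HL80} raised the question whether, for $P=I$, the condition $\lambda_1(M(t))\to\infty$ implies oscillation. After partial results in \cite{AKK85}, \cite{KK85}, \cite{KKAM84}, \cite{Mi81}, it was answered affirmatively by Byers, Harris, and Kwong \cite{BHK86}. A change of variable and Sturm comparison put their theorem in the following form.

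\begin{theorem}\label{t1.3}
If $\int_0^\infty\lambda_1(P)^{-1}dt=\infty$ and $\lambda_1(M(t))\to\infty$, then \eqref{1.1} is oscillatory.
\end{theorem}

This leaves the problem of finding the matrix form of Theorem \ref{t1.1} when $P$ is large in some directions only. In particular, how far can the condition on $P$ be weakened if several, or all, eigenvalues of $M$ diverge? Many sufficient conditions for oscillation are available (see, for instance, \cite{CK94}, \cite{EKR93}, \cite{Gr22} and their references), but we know of none that answers this question.

Our answer uses the following notion. Let $0<\beta\leq\gamma$ be locally integrable on $[0,\infty)$. A measurable set $E\subseteq[0,\infty)$ is called \emph{$(\beta,\gamma)$-negligible} if
\begin{equation}\label{1.3}
\int_E\beta(t)\exp\bigg(C\int_{E\cap[0,t]}\gamma(u)\,du\bigg)dt<\infty\quad\text{for every }C>0.
\end{equation}
Under the local integrability conditions of Hypothesis \ref{h2.1}, our main result is the following.

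\begin{theorem}\label{t1.4}
Let $1\leq j\leq m$, and let $0<\beta\leq\gamma$ be locally integrable, with $\beta=\gamma$ if $j=1$. The following are equivalent:\\
$(i)$ Every $m\times m$ equation \eqref{1.1} with
\begin{equation}\label{1.4}
\lambda_1(P)=1/\beta,\qquad\lambda_j(P)=1/\gamma,\qquad\lim_{t\to\infty}\lambda_j(M(t))=\infty
\end{equation}
is oscillatory.\\
$(ii)$ The half-line is not a union of $m-j+1$ sets which are $(\beta,\gamma)$-negligible.
\end{theorem}

For $j=1$, condition $(ii)$ says that $\int_0^\infty\beta\,dt=\infty$, and one recovers Theorem \ref{t1.3}. For $j=m$, that is, if all eigenvalues of $M$ diverge, it says that
\begin{equation}\label{1.5}
\int_0^\infty\frac{1}{\|P(t)\|}\exp\bigg(C\int_0^t\|P(u)^{-1}\|\,du\bigg)dt=\infty\quad\text{for some }C>0.
\end{equation}
The equivalence concerns the class of all $P$ with two prescribed eigenvalues. For an individual $P$ and $j\geq2$, we assert only that $(ii)$ is sufficient.

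One might expect that the eigenvalues of $\int_0^tP^{-1}$ give a simpler criterion. Even the weakest statement of this kind is false.

\begin{theorem}\label{t1.5}
For every $m\geq2$ there are real symmetric $C^\infty$ matrix functions $P>0$ and $Q$ such that
\[
\lambda_m\bigg(\int_0^tP(u)^{-1}du\bigg)\to\infty\quad\text{and}\quad\lambda_m(M(t))\to\infty,
\]
while \eqref{1.1} is nonoscillatory.
\end{theorem}

We next consider Theorem \ref{t1.2}, with $P=I$. Butler, Erbe, and Mingarelli \cite{BEM87} extended it to systems under the assumption $\liminf\tr M_1(T)>-\infty$; see also \cite{CK94}. Erbe, Kong, and Ruan \cite{EKR93} obtained criteria of Kamenev type in terms of $\lambda_1(M_\alpha)$ with $\alpha>1$. Since $\lambda_1$ is convex rather than linear, divergence of $\lambda_1(M_\alpha)$ does not automatically pass to means of higher order. The next result covers all orders and needs no assumption on the trace.

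\begin{theorem}\label{t1.6}
Suppose that $P\leq I$ and that \eqref{1.1} is nonoscillatory. Then there are $\ell_1,\dots,\ell_m\in[-\infty,\infty)$ with the following property. For each $\alpha\geq0$ there is a set $E_\alpha$ of finite Lebesgue measure such that
\begin{equation}\label{1.6}
\lim_{T\to\infty,\;T\notin E_\al}\lambda_k(M_\alpha(T))=\ell_k,\quad1\leq k\leq m.
\end{equation}
In particular, $y''+Qy=0$ is oscillatory if $\lambda_1(M_1(T))\to\infty$.
\end{theorem}

As in \cite{BEM87}, \cite{BHK86}, \cite{KK85}, we work with the increasing matrix function obtained by integrating the quadratic term of the Riccati equation. The main new step is Lemma \ref{l3.1}. It assigns almost every $t$ to one of the $m-j+1$ largest eigenvalues of such a function, in a way that gives both a lower bound for the growth of this eigenvalue and an integrable upper bound for its size.

Section \ref{s2} collects the facts on Riccati equations that we need. Theorems \ref{t1.4} and \ref{t1.5} are proved in Section \ref{s3}, and Theorem \ref{t1.6} in Section \ref{s4}.

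As for notation, $|\cdot|$ is the Euclidean norm on $\C^m$, while $\|\cdot\|$ and $\|\cdot\|_2$ are the operator and Hilbert--Schmidt norms. Inequalities between self-adjoint matrices are meant in the sense of quadratic forms. We write $x_+=\max\{x,0\}$, and $AC_\loc$ stands for local absolute continuity. The max--min principle is used in the form that $\lambda_j(H)\geq c$ if and only if $H\geq cI$ on a subspace of dimension $j$.

\section{Basic Facts on Matrix Riccati Equations}\label{s2}

The following assumptions are in force for the rest of the paper.

\begin{hypothesis}\label{h2.1}
The functions $P,Q:[0,\infty)\to\C^{m\times m}$ are measurable, $P(t)>0$ and $Q(t)=Q(t)^*$ for a.e.\ $t$, and $B:=P^{-1}$ and $Q$ are integrable on bounded intervals.
\end{hypothesis}

A solution of \eqref{1.1} is a function with $y,Py'\in AC_\loc$ which satisfies the equation almost everywhere. Our first lemma is classical (cf.\ \cite[Ch.~V]{Re80}); we include the short proof.

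\begin{lemma}\label{l2.2}
Equation \eqref{1.1} is nonoscillatory if and only if there are $a\geq0$ and a self-adjoint $V\in AC_\loc([a,\infty))$ with
\begin{equation}\label{2.1}
V'=Q+VBV.
\end{equation}
\end{lemma}

\begin{proof}
Suppose no nontrivial solution has two zeros in $[a_0,\infty)$. The matrix solution with $Y(a_0)=0$, $(PY')(a_0)=I$ is then invertible for $t>a_0$. Its Wronskian $Y^*PY'-(PY')^*Y$ is constant, hence zero. So $V=-PY'Y^{-1}$ is self-adjoint, and it satisfies \eqref{2.1} on $[a_0+1,\infty)$.

Conversely, given $V$ and a solution $y$, put $z=Py'+Vy$. Then $(y^*z)'=z^*Bz$. If $y$ has two zeros in $[a,\infty)$, then $z=0$ between them. Thus $y'=-BVy$ there, and $y$ is trivial.
\end{proof}

\begin{lemma}\label{l2.3}
Let $S\in AC_\loc$ be self-adjoint, with eigenvalues $s_1\leq\dots\leq s_m$. Then $s_l\in AC_\loc$. For a.e.\ $t$ there is an orthonormal basis with $S(t)e_l=s_l(t)e_l$ and $s_l'(t)=e_l^*S'(t)e_l$, $1\leq l\leq m$.
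\end{lemma}

\begin{proof}
Ordered eigenvalues are Lipschitz functions of the matrix, which gives the first claim. Fix $t$ at which $S$ and all $s_l$ are differentiable. Choose $\varepsilon_n\downarrow0$ such that orthonormal eigenbases $\{e_{l,n}\}$ of $S(t+\varepsilon_n)$ converge. Their limit $\{e_l\}$ is an eigenbasis of $S(t)$, and
\[
[s_l(t+\varepsilon_n)-s_l(t)]\,e_l^*e_{l,n}=e_l^*[S(t+\varepsilon_n)-S(t)]e_{l,n}.
\]
Divide by $\varepsilon_n$ and let $n\to\infty$.
\end{proof}

The next lemma lets us build nonoscillatory equations from functions that are only measurable.

\begin{lemma}\label{l2.4}
Let $P$ be given, and let $V_0$ be self-adjoint, measurable, and locally bounded on $[0,\infty)$. Put $R_0(t)=\int_0^tV_0BV_0\,du$, and suppose that $\lambda_j(V_0(t)-R_0(t))\to\infty$. Then there is a $Q$ such that \eqref{1.1} is nonoscillatory and $\lambda_j(M(t))\to\infty$.
\end{lemma}

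\begin{proof}
Let $H=V_0-R_0$, and choose a locally Lipschitz function $\nu\leq\lambda_j(H)$ with $\nu(t)\to\infty$. There is a smooth self-adjoint $H_1$ such that $\delta=\|H_1-H\|$ satisfies
\begin{equation}\label{2.2}
\int_0^\infty\|B\|\big(\|V_0\|\delta+\delta^2\big)dt<\infty.
\end{equation}
Indeed, split $H$ by a partition of unity with bounded overlap and mollify each piece. The mollifications converge boundedly almost everywhere, so dominated convergence makes the contribution of each piece as small as we wish.

The function $H_2=H_1+(\nu-\lambda_j(H_1))_+I$ is locally Lipschitz, and satisfies $\lambda_j(H_2)\geq\nu$ and $\|H_2-H\|\leq2\delta$. Put $V=H_2+R_0$ and $Q=V'-VBV$. By Lemma \ref{l2.2}, the equation is nonoscillatory. By \eqref{2.2}, $VBV-V_0BV_0$ is integrable on $[0,\infty)$. Hence
\[
M(t)=V(t)-V(0)-\int_0^tVBV\,du=H_2(t)+O(1).\qedhere
\]
\end{proof}

\section{The Case of Divergent Integrals}\label{s3}

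In this section we fix $j$ and write $\beta=1/\lambda_1(P)$ and $\gamma=1/\lambda_j(P)$. Thus $B\geq\beta I$, and at least $m-j+1$ eigenvalues of $B$ are not smaller than $\gamma$. Measurable subsets of negligible sets are negligible. A negligible set remains so when a bounded measurable set or a null set is added to it.

We start with a statement from linear algebra. Here $c_m$ denotes constants depending only on $m$.

\begin{lemma}\label{l3.1}
Let $B,\beta,\gamma$ be as above, at a fixed point $t$. Let $S$ and $V$ be self-adjoint matrices with $\lambda_j(V-S)\geq0$. Suppose that $Se_l=s_le_l$ for an orthonormal basis $\{e_l\}$, where $1\leq s_1\leq\dots\leq s_m$. Let $d_l\geq e_l^*VBVe_l$, and put $h=\sum_{l=1}^md_ls_l^{-3/2}$. Then there is an $i\in\{j,\dots,m\}$ such that
\begin{equation}\label{3.1}
\sum_{l=1}^i\frac{d_l}{s_l}\geq\frac{s_1\gamma}{16}\qquad\text{and}\qquad\beta s_i^{1/(2m)}\leq c_mh.
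\end{equation}
\end{lemma}

\begin{proof}
Since $\beta|Ve_l|^2\leq d_l$, the matrix $A=S^{-1}V$ satisfies
\begin{equation}\label{3.2}
\|A\|^2\leq\|S^{-3/4}V\|_2^2=\sum_{l=1}^ms_l^{-3/2}|Ve_l|^2\leq h/\beta.
\end{equation}

First we estimate $s_j$. A $j$-dimensional subspace on which $V\geq S$ contains a vector $w\neq0$ in the span of $e_j,\dots,e_m$. For this vector,
\[
w^*Vw\geq w^*Sw\geq s_j^{1/4}w^*S^{3/4}w.
\]
So $S^{-3/8}VS^{-3/8}$ has an eigenvalue not smaller than $s_j^{1/4}$, and so does the similar matrix $S^{-3/4}V$. By \eqref{3.2},
\begin{equation}\label{3.3}
\beta s_j^{1/2}\leq h.
\end{equation}

Next, write $A=S^{-1/2}HS^{1/2}$ with $H=S^{-1/2}VS^{-1/2}$. Since $\lambda_j(H)\geq1$, the eigenvectors of $A$ with eigenvalues in $[1,\infty)$ span a space of dimension at least $j$. In particular, $\|A\|\geq1$. Choose a unit vector $u$ in the intersection of this space with the spectral subspace of $B$ for $[\gamma,\infty)$. Then $B\geq\gamma uu^*$, and therefore
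\begin{equation}\label{3.4}
\gamma|e_l^*Vu|^2\leq d_l,\quad1\leq l\leq m.
\end{equation}

Fix a real $f\in C^\infty(\R)$ with $|f|\leq2$, $f(x)=0$ for $x\leq0$, and $f(x)=1/x$ for $x\geq1$. Put $z=f(A)^*u$. As $f(A)Au=u$, we have $z^*Au=1$. Moreover,
\begin{equation}\label{3.5}
|S^{-1/2}z|=|f(H)S^{-1/2}u|\leq2s_1^{-1/2},\qquad|z|\leq c_m\|A\|^{m-1}.
\end{equation}
To see the second bound, note that $A$ is diagonalizable with real spectrum. If $a_1,\dots,a_r$ are its distinct eigenvalues, Newton's interpolation formula gives
\[
f(A)=\sum_{n=0}^{r-1}f[a_1,\dots,a_{n+1}]\,(A-a_1I)\cdots(A-a_nI).
\]
The divided differences are bounded by $\sup|f^{(n)}|/n!$, and each factor has norm at most $2\|A\|$.

Expanding $z^*S^{-1}Vu=1$ in the basis $\{e_l\}$ and using \eqref{3.4}, we obtain
\begin{equation}\label{3.6}
\gamma^{1/2}\leq\sum_{l=1}^m|e_l^*z|\,d_l^{1/2}s_l^{-1}.
\end{equation}
Let $k$ be the largest element of $\{1,\dots,m+1\}$ with $\sum_{l<k}d_l/s_l<s_1\gamma/16$. By Cauchy--Schwarz and the first bound in \eqref{3.5}, the terms with $l<k$ contribute at most $\gamma^{1/2}/2$ to \eqref{3.6}. Hence $k\leq m$, and the remaining terms give
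\[
\frac\beta4\leq\frac\gamma4\leq|z|^2\sum_{l\geq k}\frac{d_l}{s_l^2}\leq c_m(h/\beta)^{m-1}\,h\,s_k^{-1/2},
\]
where we used \eqref{3.2} and the second bound in \eqref{3.5}. Thus
\begin{equation}\label{3.7}
\beta s_k^{1/(2m)}\leq c_mh.
\end{equation}

Take $i=\max\{j,k\}$. The first inequality in \eqref{3.1} follows from the maximality of $k$, and the second from \eqref{3.3} or \eqref{3.7}.
\end{proof}

This yields the oscillation criterion.

\begin{theorem}\label{t3.2}
If \eqref{1.1} is nonoscillatory and $\lambda_j(M(t))\to\infty$, then $[0,\infty)$ is a union of $m-j+1$ sets which are $(\beta,\gamma)$-negligible.
\end{theorem}

\begin{proof}
Let $V$ solve \eqref{2.1} on $[a_0,\infty)$. Then
\[
V(t)=M(t)+K+R(t),\qquad R(t)=\int_{a_0}^tVBV\,du,
\]
with a constant self-adjoint matrix $K$. Choose $a\geq a_0$ and a nondecreasing, locally Lipschitz function $\nu$ on $[a,\infty)$ with $1\leq\nu\leq\lambda_j(M+K)$ and $\nu(t)\to\infty$. The function $S=\nu I+R$ satisfies
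\[
S\geq\nu I,\qquad\lambda_j(V-S)\geq0,\qquad S'\geq VBV.
\]
Its eigenvalues $s_1\leq\dots\leq s_m$ are nondecreasing and tend to infinity. By Lemma \ref{l2.3}, Lemma \ref{l3.1} applies at a.e.\ $t\geq a$ with $d_l=s_l'(t)$. The resulting function $h=\sum_ls_l's_l^{-3/2}$ satisfies $\int_a^\infty h\,dt\leq2m$.

For $j\leq i\leq m$, let $E_i$ be the measurable set of those $t\geq a$ for which \eqref{3.1} holds. These sets cover almost all of $[a,\infty)$. The first inequality in \eqref{3.1} gives
\[
m\log s_i(t)\geq\sum_{l=1}^i\log s_l(t)\geq\frac1{16}\int_{E_i\cap[a,t]}s_1\gamma\,du.
\]
Let $C>0$. Since $s_1\geq32m^2C$ outside a bounded interval, there is a constant $C'$ with
\[
\exp\bigg(C\int_{E_i\cap[a,t]}\gamma\,du\bigg)\leq C's_i(t)^{1/(2m)},\quad t\geq a.
\]
By the second inequality in \eqref{3.1}, the integral in \eqref{1.3} for $E=E_i$ is at most $2mc_mC'$. So each $E_i$ is negligible. Adding $[0,a)$ and a null set to $E_m$ completes the proof.
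\end{proof}

We turn to the converse. For $j=1$ it holds for each individual $P$.

\begin{lemma}\label{l3.3}
If $\int_0^\infty\lambda_1(P)^{-1}dt<\infty$, there is a $Q$ such that \eqref{1.1} is nonoscillatory and $\lambda_1(M(t))\to\infty$.
\end{lemma}

\begin{proof}
Choose a nondecreasing $x\geq1$ with $x(t)\to\infty$ and $\int_0^\infty x^2\beta\,dt<\infty$. Let $\Pi(t)$ be the spectral projection of $P(t)$ for its largest eigenvalue, and put $V_0=x\Pi$. Then $V_0BV_0=x^2\beta\Pi$ is integrable, and Lemma \ref{l2.4} applies.
\end{proof}

For $j\geq2$ we use the matrix
\begin{equation}\label{3.8}
U_0=\begin{pmatrix}2&-2\\-2&5\end{pmatrix},\quad\text{for which}\quad I\leq U_0\leq6I,\quad U_0\binom11=\binom03.
\end{equation}
It allows us to direct the growth of $\int VBV$ into a single coordinate.

\begin{theorem}\label{t3.4}
Let $2\leq j\leq m$, and let $0<\beta\leq\gamma$ be locally integrable. If $[0,\infty)$ is a union of $m-j+1$ sets which are $(\beta,\gamma)$-negligible, then there is a nonoscillatory equation satisfying \eqref{1.4}.
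\end{theorem}

\begin{proof}
Label the sets $E_j,\dots,E_m$; we may assume that they are disjoint. Put $\Gamma_i(t)=\int_{E_i\cap[0,t]}\gamma\,du$. Choose $0=t_1<t_2<\cdots$, tending to infinity, such that
\[
\int_{E_i\cap[t_n,\infty)}\beta\,n^2e^{36n\Gamma_i}dt\leq2^{-n},\quad n\geq2,\quad j\leq i\leq m.
\]
Define $x(t)=n$ on $[t_n,t_{n+1})$, and
\[
z_i(t)=x(t)\exp\bigg(18\int_{E_i\cap[0,t]}x\gamma\,du\bigg).
\]
Since $x$ is nondecreasing, $x\leq z_i\leq xe^{18x\Gamma_i}$, and
\begin{equation}\label{3.9}
\int_{E_i}\beta z_i^2\,dt<\infty,\qquad\int_{E_i\cap[0,t]}9\gamma xz_i\,du\leq\frac{z_i(t)}2.
\end{equation}

Let $e_1,\dots,e_m$ be the standard basis, and let $X_i$ be the span of $e_1,\dots,e_{j-1},e_i$. For $t\in E_i$, introduce the unit vector
\[
f=(x+z_i)^{-1/2}\big(z_i^{1/2}e_1+x^{1/2}e_i\big).
\]
Let $B(t)$ equal $\beta(t)I$ on the $(j-1)$-dimensional space $X_i\cap f^\perp$, and $\gamma(t)I$ on its orthogonal complement. Then $P=B^{-1}$ has the eigenvalues required in \eqref{1.4}.

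For $t\in E_i$, let $V_0(t)$ vanish on $X_i^\perp$ and equal $xI$ on the span of $e_2,\dots,e_{j-1}$. On the span of $e_1,e_i$, let it equal $DU_0D$ with $D=\operatorname{diag}(x^{1/2},z_i^{1/2})$. By \eqref{3.8},
\[
\|V_0\|\leq6z_i,\qquad V_0f=3z_i\bigg(\frac{x}{x+z_i}\bigg)^{1/2}e_i,\qquad V_0\geq x\sum_{l<j}e_le_l^*+z_ie_ie_i^*.
\]
Consequently, on $E_i$,
\[
V_0BV_0\leq\beta V_0^2+\gamma(V_0f)(V_0f)^*\leq36\beta z_i^2I+9\gamma xz_i\,e_ie_i^*.
\]
By \eqref{3.9}, there is a constant $c$ such that
\[
R_0(t)=\int_0^tV_0BV_0\,du\leq cI+\frac12\sum_{l=j}^mz_l(t)e_le_l^*,\quad t\geq0.
\]
For $t\in E_i$ it follows that $V_0-R_0\geq(x/2-c)I$ on the $j$-dimensional space $X_i$. Hence $\lambda_j(V_0-R_0)\to\infty$, and Lemma \ref{l2.4} supplies $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.4}]
Theorem \ref{t3.2} shows that $(ii)$ implies $(i)$. If $(ii)$ fails and $j\geq2$, then $(i)$ fails by Theorem \ref{t3.4}. If $(ii)$ fails and $j=1$, then $\int_0^\infty\beta\,dt<\infty$, and we apply Lemma \ref{l3.3} with $P=\beta^{-1}I$.
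\end{proof}

Here is a simple special case.

\begin{corollary}\label{c3.5}
Suppose that $\lambda_j(P(t))\leq c$ and $\|P(t)\|\leq ce^{ct}$ for some $c>0$ and a.e.\ $t$. If $\lambda_j(M(t))\to\infty$, then \eqref{1.1} is oscillatory.
\end{corollary}

\begin{proof}
Every finite cover of the half-line by measurable sets contains a set $E$ of positive upper density. If $\mu(T)$ denotes the measure of $E\cap[0,T]$, then the integral in \eqref{1.3} is at least $C^{-1}e^{-cT}(e^{C\mu(T)/c}-1)$ for each $T$. For large $C$ this is unbounded in $T$.
\end{proof}

\begin{remark}\label{r3.6}
$(i)$ Corollary \ref{c3.5} applies with $j=m=2$ to $P(t)=I+e^tn(t)n(t)^*$, where $n(t)=(\cos t,\sin t)^\top$. Theorem \ref{t1.3} does not apply to this $P$. Nor does scalarization: every nonzero positive functional satisfies $g(P(t))\geq c(1+e^t\cos^2(t-t_0))$ for some $c>0$ and $t_0$, so that $\int_0^\infty g(P)^{-1}dt<\infty$.

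$(ii)$ The dependence on $m-j$ in Theorem \ref{t1.4} is genuine. Let $\gamma=1$, let $\beta=1$ on $E=\bigcup_{n\geq1}[n,n+2^{-n}]$, and let $\beta(t)=e^{-t^2}$ elsewhere. Both $E$ and its complement are negligible, but the half-line is not. Thus, for $j=2$, the conditions \eqref{1.4} force oscillation when $m=2$, but not when $m=3$.
\end{remark}

To obtain Theorem \ref{t1.5}, we let the coordinates take turns in absorbing the growth.

\begin{proof}[Proof of Theorem \ref{t1.5}]
Coordinate indices are read modulo $m$. Put $t_1=0$ and $t_{n+1}=t_n+ne^{t_n}+2$. Choose $\mu_n\in C_0^\infty((t_n,t_{n+1}-1))$ with $0\leq\mu_n\leq1$ and $\int\mu_n\,dt=ne^{t_n}$. Define
\[
x_l(t)=\exp\bigg(\sum_{n+1\equiv l}\int_0^t\mu_n\,du\bigg),\qquad S=\operatorname{diag}(x_1,\dots,x_m).
\]
Then $1\leq x_l(t)\leq e^t$ and $x_l(t)\to\infty$. On $[t_n,t_{n+1}]$, only $x_{n+1}$ varies.

Let $U_n$ equal $U_0$ on the span of $e_n,e_{n+1}$, in this order, and the identity on the orthogonal complement. Let $U(t)$ be a smooth function that equals $U_n$ on $[t_n,t_{n+1}-1]$ and is a convex combination of $U_n$ and $U_{n+1}$ on $[t_{n+1}-1,t_{n+1}]$. Set
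\[
V=2S^{1/2}US^{1/2},\qquad f_n=S^{-1/2}(e_n+e_{n+1}),\qquad B=e^{-3t}I+\frac1{36}\sum_n\mu_nf_nf_n^*,
\]
and put $P=B^{-1}$ and $Q=V'-VBV$. The equation is nonoscillatory by Lemma \ref{l2.2}.

On the support of $\mu_n$ we have $Vf_n=6x_{n+1}^{1/2}e_{n+1}$. Therefore $VBV=S'+e^{-3t}V^2$. Since $V\geq2S$ and $\|V\|\leq12e^t$,
\[
M(t)=V(t)-V(0)-S(t)+I-\int_0^te^{-3u}V(u)^2du\geq S(t)-155I.
\]
Hence $\lambda_m(M(t))\to\infty$.

Finally, let $v$ be a unit vector with coordinates $v_l$. On $[t_n,t_{n+1}]$,
\[
|f_n^*v|^2\geq\frac{|v_n|^2}{2x_n}-\frac1{x_{n+1}},\qquad x_n\leq e^{t_n},\qquad\int\frac{\mu_n}{x_{n+1}}\,dt\leq1.
\]
It follows that $\int_{t_n}^{t_{n+1}}v^*Bv\,dt\geq(n|v_n|^2/2-1)/36$, and so $\int_0^\infty v^*Bv\,dt=\infty$ for every unit vector $v$. By monotonicity and compactness of the unit sphere, $\lambda_m(\int_0^tB\,du)\to\infty$.
\end{proof}

\section{The Case of Integral Means}\label{s4}

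We now assume $P\leq I$, so that $B\geq I$. Every equation with $\int_0^\infty\|P\|^{-1}dt=\infty$ takes this form in the variable $s=\int_0^t\|P\|^{-1}du$, with coefficients $P/\|P\|$ and $\|P\|Q$.

We need the finite-dimensional case of monotone convergence for quadratic forms.

\begin{lemma}\label{l4.1}
Let $K$ be self-adjoint, and let $F(T)\geq0$ be nondecreasing. Let $L$ be the subspace on which the form of $F(T)$ stays bounded, and let $F_\infty$ be the limit form on $L$. Then $\lambda_k(K-F(T))$ tends to the $k$th eigenvalue of the form $K-F_\infty$ on $L$ if $k\leq\dim L$, and to $-\infty$ otherwise.
\end{lemma}

\begin{proof}
The limit $\ell$ exists by monotonicity. By the max--min principle, it is not smaller than the asserted value. If $\ell>-\infty$, choose $k$-dimensional subspaces $X_T$ on which $K-F(T)\geq\ell I$, and let $X$ be a limit point of them as $T\to\infty$. Monotonicity gives $K-F(T)\geq\ell I$ on $X$ for every $T$. Hence $X\subseteq L$ and $K-F_\infty\geq\ell I$ on $X$, which is the opposite inequality.
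\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.6}]
Let $V$ solve \eqref{2.1} on $[a,\infty)$, and extend it by zero to $[0,a)$. Put $N=VBV\geq V^2$ and $K=M(a)-V(a)$. Define
\[
R_\alpha(T)=\int_0^T(1-t/T)^\alpha N(t)\,dt,\qquad F=I+R_\alpha.
\]
For $\alpha>0$ let $p_T(t)=(\alpha/T)(1-t/T)^{\alpha-1}$, a probability density on $(0,T)$, and put $V_\alpha(T)=\int_0^Tp_TV\,dt$. For $\alpha=0$ put $V_\alpha=V$. Integration by parts in \eqref{2.1} gives
\begin{equation}\label{4.1}
M_\alpha(T)=K+I+V_\alpha(T)-F(T)+o(1),\quad T\to\infty.
\end{equation}

Let $\alpha>0$. By Tonelli's theorem, $R_\alpha$ is locally absolutely continuous, with $R_\alpha'(T)=\int_0^T(t/T)p_TN\,dt$ for a.e.\ $T$. Since $\int_0^Tp_T(V-V_\alpha(T))^2dt\geq0$,
\begin{equation}\label{4.2}
V_\alpha(T)^2\leq\int_0^Tp_TN\,dt=R_\alpha'(T)+\frac\alpha TR_\alpha(T).
\end{equation}
The inequality between the outer terms also holds for $\alpha=0$. Multiplying by $F^{-1}$ on both sides and taking traces, we find
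\begin{equation}\label{4.3}
\|V_\alpha F^{-1}\|_2^2\leq h(T)+\frac{\alpha m}T,\qquad h=-(\tr F^{-1})'\geq0.
\end{equation}

Since $\int_a^\infty h\,dT\leq m$, we can choose $T_n\uparrow\infty$ with $\int_{T_n}^\infty h\,dT\leq4^{-n}$. Let $E_\alpha$ consist of $\bigcup_n\{T\geq T_n:h(T)>2^{-n}\}$ together with the null set on which \eqref{4.3} fails. Then $E_\alpha$ has finite measure, and $\|V_\alpha F^{-1}\|\to0$ off $E_\alpha$.

The self-adjoint matrix $F^{-1/2}V_\alpha F^{-1/2}$ is similar to $V_\alpha F^{-1}$, so its norm also tends to zero off $E_\alpha$. Thus, for $0<\varepsilon<1$ and all large $T\notin E_\alpha$, \eqref{4.1} gives
\begin{equation}\label{4.4}
K+(1-\varepsilon)I-(1+\varepsilon)F(T)\leq M_\alpha(T)\leq K+(1+\varepsilon)I-(1-\varepsilon)F(T).
\end{equation}

By monotone convergence, the form of $R_\alpha(T)$ increases to $\int_0^\infty v^*Nv\,dt$. Let $L$ be the subspace on which this integral is finite. Apply Lemma \ref{l4.1} to both sides of \eqref{4.4}, and then let $\varepsilon\downarrow0$. This proves \eqref{1.6}, where the $\ell_k$ are the eigenvalues of the form $K-\int_0^\infty N\,dt$ on $L$, followed by $m-\dim L$ copies of $-\infty$. They do not depend on $\alpha$.
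\end{proof}

\begin{corollary}\label{c4.2}
Let $P\leq I$, $\alpha\geq0$, and $1\leq k\leq m$. Equation \eqref{1.1} is oscillatory in each of the following cases:\\
$(i)$ The set $\{T:\lambda_1(M_\alpha(T))>c\}$ has infinite measure for every $c\in\R$.\\
$(ii)$ For some $c_1<c_2$, both $\{T:\lambda_k(M_\alpha(T))<c_1\}$ and $\{T:\lambda_k(M_\alpha(T))>c_2\}$ have infinite measure.
\end{corollary}

\begin{remark}\label{r4.3}
$(i)$ For a nonoscillatory equation, the trace hypothesis of \cite{BEM87} forces all $\ell_k$ to be finite, that is, $L=\C^m$. Then $V\in L^2$, so $V_1(T)\to0$, and $M_1(T)$ converges with no exceptional set. For $m=1$ this recovers the second part of Theorem \ref{t1.2}.

$(ii)$ In Wintner's criterion the eigenvalue must be taken after averaging. The condition $T^{-1}\int_0^T\lambda_1(M(t))\,dt\to\infty$ alone does not imply oscillation. To see this, choose smooth functions $0\leq v_n\leq4^n$, $n\geq1$, where $v_n$ is supported in $[\sqrt n,\sqrt n+4^{-n}/2]$ and equals $4^n$ on an interval $J_n$ of length $4^{-n-1}$. The supports are disjoint. Put
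\[
v=\sum_nv_n,\qquad P=I,\qquad Q=\operatorname{diag}(v'-v^2,0).
\]
The equation is nonoscillatory by Lemma \ref{l2.2}. Now $\lambda_1(M(t))=\big(v(t)-\int_0^tv^2du\big)_+$, which is at least $4^n/3$ on $J_n$. Each $J_n$ therefore contributes at least $1/12$ to the integral, and $\int_0^T\lambda_1(M)\,dt\geq T^2/12-O(T)$.
\end{remark}

\end{document}
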